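\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf X}
\newcommand{\uX}{\underline{\mathsf X}}
\newcommand{\oS}{\mathsf S}
\newcommand{\Z}{\mathsf Z}
\newcommand{\N}{\mathsf N}
\newcommand{\lN}{\overline{\mathsf N}}
\newcommand{\E}{\mathsf E}
\newcommand{\I}{\mathsf I}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\wa}{\mathfrak a}
\newcommand{\bR}{\mathbf R}
\newcommand{\sR}{\mathscr R}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathscr M}
\newcommand{\oM}{\overline{\mathscr M}}
\newcommand{\rk}{\operatorname{rk}}
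\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rev}{\mathsf{rev}}

\begin{document}

\title[A short proof of the weighted-blowup correspondence]
{A short proof of the weighted-blowup correspondence of orbifold Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uX$ be a weighted blowup of a compact symplectic orbifold $\X$ along a symplectic sub-orbifold, with exceptional divisor $\Z$. Chen, Du and Hu related relative invariants of $(\uX|\Z)$ to descendent invariants of $\X$ by an invertible lower triangular system. We give a short proof, in all genera and for all weights and codimensions. The diagonal entries come from a single Euler class, and triangularity comes from one linear inequality. As an application we recover the invariance of symplectic uniruledness under weighted blowups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

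Symplectic birational geometry needs a way to compare the Gromov--Witten invariants of a space with those of its blowups. The degeneration formula writes both in terms of invariants relative to the exceptional divisor, and the problem is to invert it. Maulik--Pandharipande \cite{MP} did this when the centre is a divisor. Hu--Li--Ruan \cite{HLR} treated an arbitrary symplectic submanifold, and deduced that uniruledness is invariant under blowups.

Chen--Du--Hu \cite{CDH} extended the correspondence to weighted blowups of orbifolds, and Chen--Du--Wang \cite{CDW} used it to reconstruct the Gromov--Witten theory of such blowups. Under positivity assumptions on the centre, Lee--Yun \cite{LY} have recently compared absolute and relative virtual cycles for ordinary blowups of projective manifolds.

The proof in \cite{CDH} has two parts. The first evaluates certain two-point invariants, by reduction to cyclic groups, a combinatorial dimension formula, an induction on vanishing orders and torus localization. The second obtains triangularity from further degenerations and a study of minimal data on a $\mathbb P^1$-bundle. In this paper we replace both parts by direct arguments.

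\subsection{The correspondence}
Let $(\X,\omega)$ be a compact symplectic orbifold, not necessarily effective. Let $\oS$ be a compact connected symplectic sub-orbifold of complex codimension $n\geq1$, and let $\kappa:\uX\to\X$ be the weight-$\wa$ blowup along $\oS$, with exceptional divisor $\Z$. A basis $\sigma_\star$ of $H^*_{CR}(\oS)$ determines a basis $\Sigma_\star$ of $H^*_{CR}(\Z)$.

Let $\sR$ be the set of possibly disconnected relative data of $(\uX|\Z)$ with relative insertions in $\Sigma_\star$ and absolute insertions in $\K=\I\kappa^*H^*_{CR}(\X)$. Trading each relative marking for a descendent insertion supported on $\oS$ turns $\bR\in\sR$ into an absolute datum $\Psi(\bR)$ of $\X$; see \S\ref{sec data}. The invariants form two vectors in $\mathbb R^{\sR}$,
\[
v_{\rm rel}=\big(\langle\bR\rangle^{\uX|\Z}\big)_{\bR\in\sR},\qquad
v_{\rm abs}=\big(\langle\Psi(\bR)\rangle^{\X}\big)_{\bR\in\sR}.
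\]
The degeneration formula gives a matrix $L=(L_{\bR,\bR'})$ whose entries are built from relative invariants of the weighted completion $\lN$ of the normal bundle of $\oS$. The following is the main theorem of \cite{CDH}.

\begin{theorem}\label{thm main}
There is a partial order $\preceq$ on $\sR$, in which every datum has only finitely many data below it, such that
\begin{enumerate}
\item $L(v_{\rm rel})=v_{\rm abs}$;
\item $L_{\bR,\bR'}=0$ unless $\bR'\preceq\bR$, and $L_{\bR,\bR}\neq0$;
\item $L$ is invertible, and $L^{-1}$ is lower triangular too.
\end{enumerate}
\end{theorem}

We prove this for the smallest possible order, the one generated by the non-zero entries of $L$. So $L$ is triangular for another order exactly when that order contains ours. Our order is not literally the one defined in \cite[\S6.1]{CDH}. One clause of that definition excludes entries of $L$ which do occur; see Remark \ref{rmk order}.

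The proof rests on two observations.

First, a two-pointed rational curve in a fibre of $\lN$ is a polynomial near its absolute marking, even when it lies in the boundary of the moduli space. Its non-leading coefficients form a section of a vector bundle. The zeros of this section are the closures of $\C^*$-orbits, and they lie in the smooth interior. The diagonal entries can be read off from the Euler class (\S\ref{sec local}).

Second, once the symplectic area is fixed, a single linear combination of the genus and the numbers of markings drops under every splitting, apart from those made of the curves just described (\S\ref{sec corr}).

\subsection{Symplectic uniruledness}
Let $[pt]$ denote the point class of any one of the top dimensional twisted sectors of $\X$. Following \cite{CDH}, $\X$ is \emph{symplectically uniruled} if some invariant $\langle[pt],\alpha_2,\ldots,\alpha_k\rangle^\X_{0,B}$ with $B\ne0$ is non-zero. Here curve classes are taken modulo torsion. In \S\ref{sec uni} we deduce the main application of \cite{CDH}.

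\begin{theorem}\label{thm uni}
$\X$ is symplectically uniruled if and only if $\uX$ is.
\end{theorem}

\subsection{Sources of the arguments}
The map $\Psi$ is that of \cite{CDH}. Lexicographic orders, and the use of the divisor equation when $n=1$, go back to \cite{MP}. Viewing a Taylor coefficient at a marking as a section of a twisted power of the cotangent line is due to Gathmann \cite{Ga}, and is used one coefficient at a time in \cite[\S7]{HLR} and \cite[\S5.2]{CDH}. Passing from a stable map to the polynomial on one of its components is familiar from Givental's work \cite{Gi}. For a point in a manifold, closely related descendents of ellipsoids were computed by Mikhalkin--Siegel \cite{MS}. Section \ref{sec uni} follows the plan of \cite{HLR,CDH}. No result of \cite{CDH} is used. We rely only on the foundations of relative orbifold Gromov--Witten theory recalled in \S\ref{sec facts}.

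\section{Weighted blowups and orbifold Gromov--Witten theory}

Cohomology has real coefficients, $\deg$ is the ordinary unshifted degree, and dimensions are complex. The inertia orbifold of $\X$ is $\I\X$. We identify each twisted sector with its inverse, so that the orbifold pairing becomes the Poincar\'e pairing.

\subsection{Weighted blowups}
The weight $\wa$ is given by a splitting $\N=\bigoplus_{a\geq1}\N_a$ of the normal bundle of $\oS$. We let $\lambda\in\C^*$ act on $\N_a$ by $\lambda\cdot\xi=\lambda^a\xi$, and on $\C$ with weight one. Then
\[
\Z=[(\N\setminus0)/\C^*],\qquad
\lN=[((\N\oplus\C)\setminus0)/\C^*]=\N\sqcup\Z .
\]
Both project to $\oS$ by maps denoted $\pi$. The normal bundle of $\Z$ is $\cO(1)$ in $\lN$ and $\cO(-1)$ in $\uX$. Put $H=c_1(\cO(1))$. Symplectic cutting degenerates $\X$ to $\uX\wedge_\Z\lN$, and the symplectic class of $\uX$ is
\begin{equation}\label{eq class}
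[\underline\omega]=\kappa^*[\omega]-\epsilon[\Z],\qquad\epsilon>0.
\end{equation}
On $\lN$ we use the almost complex structure defined by one on $\oS$ and by unitary connections on the $\N_a$. Thus $\pi$ is holomorphic and its fibres carry their standard complex structure.

\subsection{Twisted sectors and labels}
Let $\oS(t)$ be a sector of $\oS$. Its points are pairs $(x,\gamma)$ with $\gamma$ in the isotropy group of $x$. For rational $w\geq0$ define bundles over $\oS(t)$ by
\[
\E_{w,a}=\{\xi\in\N_a:\gamma\xi=e^{2\pi iaw}\xi\},\qquad
\E_w=\bigoplus_a\E_{w,a},\qquad n_w=\rk\E_w .
\]
The set of $w$ with $n_w\ne0$ is discrete and unbounded. The bundle $\E_0$ is the normal bundle of $\oS(t)$ in $\I\X$, and also in $\I\lN$. We write $\Theta_t$ for its Thom class in either space.

An isotropy element of $[\xi]\in\Z$ is a pair $(\gamma,\lambda)$ with $\lambda\cdot\gamma\xi=\xi$. It acts on $\cO(-1)$ by $\lambda^{-1}$, so it is the monodromy of a relative marking of $(\uX|\Z)$ of contact order $u$ only if $\lambda=e^{-2\pi iu}$. This means $\xi\in\E_u$. Hence the possible pairs (sector of $\Z$, contact order) correspond to the pairs $(t,u)$ with $u>0$ and $n_u\neq0$, the sector being
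\[
\Z_{t,u}=[(\E_u\setminus0)/\C^*]\longrightarrow\oS(t).
\]

Fix a homogeneous basis $\sigma_t$ of each $H^*(\oS(t))$, with $1\in\sigma_t$, and let $\{\check\theta\}_{\theta\in\sigma_t}$ be the dual basis. Put $\sigma_\star=\bigsqcup_t\sigma_t$.

\begin{defn}
A \emph{label} is a tuple $\ell=(t,u,d,\theta)$ with $u>0$, $d\in\ZZ$, $0\le d<n_u$ and $\theta\in\sigma_t$. We put
\[
c(\ell)=\sum_{0<w\le u}n_w-1-d,\qquad
\tau(\ell)=\tau_{c(\ell)}(\theta\,\Theta_t),\qquad
\check\beta_\ell=\check\theta H^d\in H^*(\Z_{t,u}).
\]
\end{defn}

For fixed $t$, the map $(u,d)\mapsto c(\ell)$ is a bijection onto $\ZZ_{\ge0}$: it simply enumerates the pairs $(u,d)$ by increasing $u$ and decreasing $d$. So $\ell\mapsto\tau(\ell)$ is a bijection from labels to triples $(t,c,\theta)$.

By Leray--Hirsch, the $\check\beta_\ell$ with given $(t,u)$ form a basis of $H^*(\Z_{t,u})$. The dual classes $\beta_\ell$ make up $\Sigma_\star$. A relative marking \emph{with label $\ell$} has contact order $u$. It carries $\beta_\ell$ if the target is $(\uX|\Z)$. If the target is $(\lN|\Z)$, it has the inverse monodromy and carries $\check\beta_\ell$.

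When $n=1$, say $\wa=(a)$, we call $\ell_0=(\text{untwisted},1/a,0,1)$ the \emph{trivial label}. It has $c(\ell_0)=0$, and $\tau(\ell_0)=\tau_0([\oS])$ is a divisor insertion, which we also call trivial. When $n\geq2$ no label is trivial.

\subsection{Relative and absolute data}\label{sec data}
A connected relative datum $(g,B;I|J)$ consists of a genus $g$, a class $B\in H_2(|\X|;\ZZ)$, a list $I$ of homogeneous classes in $H^*_{CR}(\X)$, and a list $J$ of labels. It stands for the invariant of $(\uX|\Z)$ with absolute insertions $\I\kappa^*(I)$, relative markings labelled by $J$, and curve class $A$ given by
\[
\kappa_*A=B,\qquad A\cdot[\Z]=\sum_{\ell\in J}u(\ell).
\]
These equations determine $A$ up to torsion. As in \cite[\S6.2]{CDH}, we do not distinguish their solutions; the invariant is the sum over all of them. For $n\ge2$ they always have a rational solution. For $n=1$ we have $\kappa^*[\oS]=a[\Z]$, so we require
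\begin{equation}\label{eq n=1}
B\cdot[\oS]=a\sum_{\ell\in J}u(\ell).
\end{equation}

The set $\sR$ consists of finite disjoint unions of connected data, up to isomorphism. We fix an ordering of the markings of each. Invariants are multiplicative, and the empty datum has invariant $1$. A datum is \emph{effective} if its moduli space is non-empty. We define $\Psi$ on each component by
\[
\Psi(g,B;I|J)=\big(g,B;\,I;\,(\tau(\ell))_{\ell\in J}\big).
\]
It is injective. For $n\geq2$ it is a bijection onto the absolute data whose second group of insertions has the form $\tau_c(\theta\Theta_t)$ with $\theta\in\sigma_t$.

We do not impose the dimension constraint on data. A datum violating it has invariant zero. So deleting the corresponding rows and columns of $L$ gives Theorem \ref{thm main} for admissible data, as stated in \cite{CDH}.

\subsection{Standard facts}\label{sec facts}
We use the theory of \cite{CR,CLSZ}; see \cite{AF} for the algebraic version. A relative stable map has a root level and possibly some rubber levels. No component is mapped into the divisors of a level, and absolute markings avoid them. The class $\psi$ is the first Chern class of the cotangent line of the coarse curve. Different normalizations in the literature change invariants by positive factors, which will not matter.

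\smallskip\noindent
\textbf{(F1) Compactness.} The moduli spaces are compact. There is $\hbar>0$ such that every non-constant closed holomorphic curve in $\oS$ or $\uX$ has area at least $\hbar$.

\smallskip\noindent
\textbf{(F2) Locality.} On an open subset of a moduli space consisting of regular maps, the virtual class is the ordinary fundamental class. Thus a cohomology class with compact support in that subset is evaluated by ordinary integration.

\smallskip\noindent
\textbf{(F3) Divisor equation.} For a non-zero curve class $A$ and an untwisted class $D$ of degree two,
\[
\Big\langle\tau_0(D)\prod_i\tau_{c_i}(\alpha_i)\Big\rangle_A
=(A\cdot D)\Big\langle\prod_i\tau_{c_i}(\alpha_i)\Big\rangle_A
+\sum_{j:\,c_j>0}\Big\langle\tau_{c_j-1}(\alpha_jD)\prod_{i\ne j}\tau_{c_i}(\alpha_i)\Big\rangle_A .
\]
In the relative theory we need this only for $(\lN|\Z)$ with $n=1$ and $D=[\oS]$. There the extra marking stays on the root level, away from $\Z$, and the equation holds exactly as in the absolute theory.

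\smallskip\noindent
\textbf{(F4) Degeneration formula.} A \emph{splitting} of an absolute datum $\mathbf A=(g,B;I;I_\oS)$ is a pair $\Omega=(\bR^-,\bR^+)$ of relative data of $(\uX|\Z)$ and $(\lN|\Z)$, with a label-preserving bijection between their relative markings, which glues to $\mathbf A$. Gluing adds the images of the curve classes in $\X$. Each $\alpha\in I$ goes either to $\bR^-$, as $\I\kappa^*\alpha$, or to $\bR^+$, as $\I\pi^*(\alpha|_{\I\oS})$. The insertions $\tau_c(\theta\Theta_t)$ of $I_\oS$ all go to $\bR^+$. Splittings of disconnected data are taken componentwise. Then
\begin{equation}\label{eq deg}
\langle\mathbf A\rangle^\X=\sum_\Omega\pm\mu_\Omega\,\langle\bR^+\rangle^{\lN|\Z}\,\langle\bR^-\rangle^{\uX|\Z}.
\end{equation}
The sum is over isomorphism classes of splittings, $\mu_\Omega>0$, and the sign comes from reordering odd classes. Only finitely many splittings have both halves effective.

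\section{Fibre class invariants of $(\lN|\Z)$}\label{sec local}

In this section $\langle\,\cdots|\,\ell\rangle$ denotes the connected genus zero invariant of $(\lN|\Z)$ for curves lying in fibres of $\pi$, with a single relative marking $q_\infty$ of label $\ell$.

\begin{theorem}\label{thm local}
Let $\ell=(t,u,d,\theta)$ be a label, let $\eta\in H^*(\oS(t'))$ be homogeneous, and let $c\le c(\ell)$. Then $\langle\tau_c(\eta\Theta_{t'})|\ell\rangle=0$ unless $t'=t$ and $c=c(\ell)$. In that case
\[
\langle\tau_c(\eta\Theta_t)|\ell\rangle=K_\ell\int_{\oS(t)}\eta\,\check\theta\qquad\text{with }K_\ell>0.
\]
\end{theorem}

Let $\oM$ be the moduli space, let $q_0$ be the absolute marking, and let $\ev,\rev$ be the two evaluation maps. For $f\in\oM$ the map $\pi\circ f$ is constant on coarse spaces, so it is given by a flat bundle on a two-pointed genus zero curve. Its monodromies at $q_0$ and $q_\infty$ are mutually inverse. Hence $\oM$ is empty unless $t'=t$, which we now assume. For the same reason $\ev$ and $\rev$ induce the same map $\oM\to|\oS(t)|$. We omit pullbacks along this map from the notation.

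\subsection{The component through $q_0$}
Let $U\subseteq\oM$ be the open set where $q_0$ lies on the root level, that is, $U=\ev^{-1}(\E_0)$. Let $\M\subseteq U$ be the open set of maps with smooth domain and no rubber.

\begin{lemma}\label{lem shape}
Let $f\in U$, and let $C_0$ be the irreducible component of its domain which contains $q_0$. Then $C_0$ has exactly one other special point, and this is its only point on $\Z$. The contact order $u_0$ there satisfies $u_0\le u$, with equality only if $f\in\M$.
\end{lemma}

\begin{proof}
A rubber level is the bundle $\mathbb P(\cO(1)\oplus\C)$ over $\Z$. It has a lower divisor, glued to the previous level, and an upper divisor. For a component in such a level,
\begin{equation}\label{eq rubber}
(\text{total upper contact})-(\text{total lower contact})=\deg\cO(1)\geq0 .
\end{equation}
Indeed, the component projects into a fibre of $\Z\to\oS$, where $\cO(1)$ is positive. Equality holds only if its projection to $\Z$ is constant.

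So from any point of the root level lying on $\Z$ one can climb through the rubber to $q_\infty$. The domain is a tree. Hence the connected piece $C'$ of the root level which contains $q_0$ has exactly one point on $\Z$. The fibres of $\N$ are affine, so a component of $C'$ is non-constant exactly when it meets $\Z$. Thus $C'$ has one non-constant component. A tree of constant components attached to it would need two markings to be stable, and only $q_0$ is available. Therefore $C'=C_0$.

By \eqref{eq rubber} the total contact order does not decrease from one level to the next, so $u_0\le u$. Suppose $u_0=u$. Then $C_0$ is the whole root level, and each rubber component is constant or covers a fibre of its level. So every component has at least two special points. A tree with $V$ components and two markings has $2V$ special points, so every component has exactly two. A rubber level would then consist of one totally ramified cover of a fibre, and would be unstable. Hence there is none.
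\end{proof}

\subsection{Taylor coefficients}
Let $f\in U$ lie over $(x,\gamma)\in\oS(t)$, and let $r$ be the order of $\gamma$. Choose a coordinate $z$ on the coarse curve of $C_0$ which is $0$ at $q_0$ and $\infty$ at the other special point. It is unique up to scaling.

In the uniformizing coordinate $y=z^{1/r}$, the map $f$ is a polynomial $\C\to\N_x$ satisfying $f(e^{2\pi i/r}y)=\gamma f(y)$. So the coefficient of $z^{aw}$ in its $\N_a$-part lies in $\E_{w,a}$. Using the weighted action of $\C^*$, we can write
\begin{equation}\label{eq poly}
f|_{C_0}(z)=\sum_{0\le w\le u}z^w\cdot\xi_w,\qquad\xi_w\in\E_w .
\end{equation}
The largest $w$ with $\xi_w\ne0$ is the contact order $u_0$, and $[\xi_{u_0}]\in\Z$ is the point of contact. Conversely, every such polynomial with $\xi_u\neq0$ extends uniquely over $\infty$ to an element of $\M$. Thus $\M$ is the space of all $(x,\gamma,(\xi_w)_{0\le w\le u})$ with $\xi_u\ne0$, modulo rescaling of $z$.

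These maps are regular. The bundle $T\lN(-\log\Z)$ is an extension of $\pi^*T\oS$ by $\bigoplus_a\pi^*\N_a\otimes\cO(a)$. Along $f\in\M$ the linearized operator respects this extension and is the standard $\bar\partial$ on both pieces. Both pieces are sums of orbifold line bundles of degree $\geq0$ on a sphere with at most two orbifold points. The desingularization of such a bundle has degree $>-2$, so its $H^1$ vanishes. In particular
\begin{equation}\label{eq dim}
\operatorname{vdim}\oM=\dim\oS(t)+\sum_{0\le w\le u}n_w-1=\dim\oS(t)+n_0+c(\ell)+d .
\end{equation}

Let $\mathscr L^{1/r}$ be the cotangent line of the orbifold curve at $q_0$. Its $r$-th power $\mathscr L$ has $c_1(\mathscr L)=\psi$. For each $w$ we have a vector bundle on all of $\oM$,
\[
W_w=\bigoplus_a\E_{w,a}\otimes\mathscr L^{aw};
\]
the isotropy group of $q_0$ acts trivially on each summand. By \eqref{eq poly}, $\xi_w$ is a section of $W_w$ over $U$, and $\xi_0=\ev$.

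These sections are continuous. Indeed, let $f_i\to f$ in $U$. By Lemma \ref{lem shape} the component $C_0$ of $f$ has no node except possibly $\infty$, so Gromov convergence is locally uniform on $C_0\setminus\{\infty\}$. The contact points of the $f_i$ with $\Z$ leave every compact subset of $C_0\setminus\{\infty\}$. So the coordinates $z$ for the $f_i$ can be scaled to converge to that for $f$. The polynomials \eqref{eq poly} then converge locally uniformly, and hence so do their coefficients.

\subsection{Proof of Theorem \ref{thm local}}
By \eqref{eq dim}, the invariant vanishes unless
\[
\tfrac12\deg(\eta\check\theta)=\dim\oS(t)+c(\ell)-c .
\]
If $c<c(\ell)$, this forces $\eta\check\theta=0$. So we may assume that $c=c(\ell)$ and that $\eta\check\theta$ has top degree on $\oS(t)$.

Consider the section $\xi=(\xi_w)_{0\le w<u}$ of $W=\bigoplus_{0\le w<u}W_w$ over $U$. If $\xi(f)=0$, then $\xi_u\neq0$ because $C_0$ is non-constant. Hence $u_0=u$, and $f\in\M$ by Lemma \ref{lem shape}. The zero set of $\xi$ is therefore
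\[
O=\{z\mapsto z^u\cdot\xi_u\}\subseteq\M .
\]
It is cut out transversally, since the $\xi_w$ are fibre coordinates on $\M$. The map $\rev:O\to\Z_{t,u}$ is an orientation preserving homeomorphism of coarse spaces, so $O$ is compact. Replacing $z$ by $\lambda z$ replaces $\xi_u$ by $\lambda^{-u}\cdot\xi_u$. Thus $\xi_u$ trivializes a power of $\mathscr L^u\otimes\rev^*\cO(-1)$, and
\begin{equation}\label{eq H}
\rev^*H=u\psi\quad\text{on }O .
\end{equation}

Pull back the Thom class of $W$ by $\xi$. This gives a class in
\[
H^*(U,U\setminus O)=H^*(\oM,\oM\setminus O).
\]
The section $\xi_0=\ev$ already has compact zero set, so the image of this class in $H^*(\oM)$ is $\ev^*\Theta_t\prod_{0<w<u}e(W_w)$. By (F2), for all $\phi\in H^*(\oM)$,
\begin{equation}\label{eq euler}
\int_{[\oM]^{\rm vir}}\ev^*\Theta_t\prod_{0<w<u}e(W_w)\;\phi=\int_O\phi .
\end{equation}

Take $\phi=\eta\check\theta\,\psi^{n_u-1-d}\,\rev^*H^d$. The factor $\eta\check\theta$ kills all classes of positive degree from $\oS(t)$. So on the left of \eqref{eq euler} we may replace $e(W_w)$ by $\prod_a(aw\psi)^{\rk\E_{w,a}}$. The total power of $\psi$ is then $\sum_{0<w<u}n_w+n_u-1-d=c$. Using \eqref{eq H} on the right, we obtain
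\[
\prod_{0<w<u}\prod_a(aw)^{\rk\E_{w,a}}\cdot\langle\tau_c(\eta\Theta_t)|\ell\rangle
=u^{d+1-n_u}\int_O\eta\check\theta\,\rev^*H^{n_u-1}.
\]
The fibres of $\Z_{t,u}\to\oS(t)$ are weighted projective spaces of dimension $n_u-1$, on which $H$ is positive. So the last integral is a positive constant times $\int_{\oS(t)}\eta\check\theta$. \qed

\subsection{Adding or removing divisor insertions}
Below, $j\geq0$ is arbitrary if $n=1$, and $j=0$ if $n\geq2$.

\begin{corollary}\label{cor local}
Let $\ell,\ell'$ be labels.
\begin{enumerate}
\item If $c(\ell')\geq c(\ell)$, then $\langle\tau(\ell)\tau(\ell_0)^j|\ell'\rangle\ne0$ if and only if $\ell'=\ell$.
\item $\langle\tau(\ell_0)^j|\ell'\rangle\neq0$ if and only if $\ell'$ is trivial.
\end{enumerate}
In both cases the invariant is a positive multiple of its value for $j=0$.
\end{corollary}

\begin{proof}
For $j=0$, part (1) is Theorem \ref{thm local}.

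Let $n=1$, and let $u'$ be the contact order of $\ell'$. The curve class meets $\oS$ with multiplicity $au'>0$. By (F3) and induction on $j$,
\[
\langle\tau_c(\eta\Theta_t)\tau(\ell_0)^j|\ell'\rangle=(au')^j\langle\tau_c(\eta\Theta_t)|\ell'\rangle
\qquad\text{for }c\le c(\ell'),
\]
because the correction terms have a smaller power of $\psi$ and vanish by Theorem \ref{thm local}. This proves (1). Likewise $\langle\tau(\ell_0)^j|\ell'\rangle=(au')^j\langle\ |\ell'\rangle$. The case $j=1$ is covered by (1) with $\ell=\ell_0$, and (2) follows.

Let $n\geq2$ and $\ell'=(t,u,d,\theta)$; we must show that $\langle\ |\ell'\rangle=0$. A flat bundle on a one-pointed genus zero curve has trivial monodromy. So we may assume that $t$ is untwisted, and then $n_0=n$. The virtual dimension is one less than \eqref{eq dim}, hence at least $\dim\oS+n+n_u-2$. This exceeds $\dim\Z_{t,u}=\dim\oS+n_u-1$. The only insertion is pulled back from $\Z_{t,u}$, so the invariant vanishes.
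\end{proof}

\section{Proof of the correspondence}\label{sec corr}

\subsection{The height of a datum}
Let $\bR\in\sR$ have components of genera $g_v$ and classes $B_v$. Suppose that it has $k$ absolute markings, and $h$ relative markings with non-trivial label. Put
\[
\omega(\bR)=\sum_v\omega(B_v),\qquad
\nu(\bR)=5\sum_v(g_v-1)+3k+2h,\qquad
c(\bR)=\sum_{\ell}c(\ell),
\]
the last sum running over all relative markings. The \emph{height} of $\bR$ is the triple $(\omega,\nu,c)$. Heights are compared lexicographically. The coefficients $5,3,2$ are chosen to make the next lemma work.

Call a splitting of $\Psi(\bR)$ \emph{principal} if $\bR^-=\bR$ and $\bR^+$ is as follows. It has one genus zero fibre class component for each relative marking of $\bR$. This component carries $\tau(\ell)$ if the label $\ell$ of the marking is non-trivial, and apart from that it carries only trivial insertions. There are finitely many principal splittings. There is at least one, obtained by putting every $\tau(\ell)$ on its own component.

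\begin{lemma}\label{lem height}
Let $(\bR^-,\bR^+)$ be a splitting of $\Psi(\bR)$ with $\langle\bR^+\rangle\ne0$. Then either it is principal, or $\bR^-$ has smaller height than $\bR$. Moreover, either $\omega(\bR^-)=\omega(\bR)$ or $\omega(\bR^-)\le\omega(\bR)-\hbar$.
\end{lemma}

\begin{proof}
Every component $\Gamma$ of $\bR^+$ has non-zero invariant, so it is represented by a holomorphic curve. The difference $\omega(\bR)-\omega(\bR^-)$ is the total area of the projections of these curves to $\oS$. It is at least $\hbar$ unless all the $\Gamma$ are of fibre class, which we now assume.

Suppose that $\Gamma$ has genus $g$, carries $k$ insertions from $I$ and $m$ non-trivial insertions $\tau(\ell)$, and has $p$ relative markings, of which $p^*$ have non-trivial label. Gluing in $\Gamma$ adds $g-1+p$ to $\sum_v(g_v-1)$. Hence
\[
\nu(\bR)-\nu(\bR^-)=\sum_\Gamma\delta_\Gamma,\qquad
\delta_\Gamma=5(g-1+p)+3k+2m-2p^* .
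\]
We claim that $\delta_\Gamma\geq0$.

\smallskip\noindent
\emph{Case $p\geq2$.} Then $\delta_\Gamma\geq3p-5>0$.

\smallskip\noindent
\emph{Case $p=0$.} Then $\Gamma$ is a whole component of $\Psi(\bR)$ and has class zero. By \eqref{eq n=1} it has no trivial insertion. Stability gives $2g-2+k+m>0$, and so $\delta_\Gamma>0$.

\smallskip\noindent
\emph{Case $p=1$.} Then $\delta_\Gamma=5g+3k+2(m-p^*)$. This is positive unless $g=k=0$ and $m\le p^*$, and then Corollary \ref{cor local} applies. If $m=0$, the relative label is trivial by part (2), so $\delta_\Gamma=0$. If $m=p^*=1$, then again $\delta_\Gamma=0$. In this case part (1) shows that the insertion $\tau(\ell)$ and the relative label $\ell'$ satisfy $c(\ell')<c(\ell)$ or $\ell'=\ell$.

\smallskip
So $\nu(\bR^-)\le\nu(\bR)$. If equality holds, every $\Gamma$ is of one of the last two types. Then $c(\bR^-)<c(\bR)$, unless $\ell'=\ell$ on every $\Gamma$ with $m=1$. In that remaining case the components of $\bR^-$ and $\bR$ have the same genera, classes, absolute insertions and non-trivial labels. By \eqref{eq n=1} they also have the same numbers of trivial labels. Hence the splitting is principal.
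\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
If $\bR'$ is effective or $\bR'=\bR$, let
\[
L_{\bR,\bR'}=\sum_{\Omega:\ \bR^-=\bR'}\pm\mu_\Omega\langle\bR^+\rangle^{\lN|\Z}
\]
be the coefficient of $\langle\bR'\rangle$ in the degeneration formula \eqref{eq deg} for $\Psi(\bR)$. Otherwise put $L_{\bR,\bR'}=0$. By (F4) and Lemma \ref{lem height} these sums are finite, and each row of $L$ has finitely many non-zero entries. Non-effective data have invariant zero, so \eqref{eq deg} says that $L(v_{\rm rel})=v_{\rm abs}$.

\smallskip\noindent
\emph{Step 1: The diagonal.} By Lemma \ref{lem height}, only principal splittings contribute to $L_{\bR,\bR}$. They differ only in the placement of trivial insertions, which have even degree. So they all occur with the same sign, once $\bR^-$ is identified with $\bR$ in the evident way. By Corollary \ref{cor local}, each of them contributes, up to this sign, a positive multiple of
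\[
\prod_{\ell\text{ non-trivial}}\langle\tau(\ell)|\ell\rangle\prod_{\ell\text{ trivial}}\langle\ |\ell\rangle\neq0 ,
\]
where $\ell$ runs over the relative markings of $\bR$. Hence $L_{\bR,\bR}\ne0$.

\smallskip\noindent
\emph{Step 2: The order.} Write $\bR\to\bR'$ if $\bR'\neq\bR$ and $L_{\bR,\bR'}\ne0$. Write $\bR'\preceq\bR$ if a chain of arrows, possibly empty, leads from $\bR$ to $\bR'$. By Lemma \ref{lem height} every arrow lowers the height. So $\preceq$ is a partial order, and $L$ is lower triangular.

There is no infinite chain of arrows. To see this, note that the target of an arrow is effective. By \eqref{eq class} and (F1), an effective connected datum either has $\omega\geq\hbar$, or consists of stable constant maps and has $\omega=0$, $\nu>0$. Every connected datum has $\nu\geq-5$. Hence effective data satisfy
\[
\omega\geq0,\qquad\nu\geq-5\omega/\hbar,\qquad c\geq0 .
\]
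Along an infinite chain, $\omega$ would become constant, because it drops by at least $\hbar$ whenever it drops. Then the integer $\nu$ would become constant, and then $c$ would decrease forever. This is impossible.

Finitely many arrows leave each datum. So by K\"onig's lemma the set $\{\bR':\bR'\preceq\bR\}$ is finite.

\smallskip\noindent
\emph{Step 3: The inverse.} On each of these finite sets $L$ is a triangular matrix with non-zero diagonal. The inverses of these matrices agree on overlaps, and together they form a lower triangular inverse of $L$. \qed

\begin{remark}
The proof is unchanged if $I$ contains descendent insertions. It also applies when $\oS$ is disconnected, with one trivial label and one equation \eqref{eq n=1} for each component of $\oS$ which is a divisor.
\end{remark}

\begin{remark}\label{rmk order}
In \cite[\S6.1]{CDH}, $\bR'$ is declared lower than $\bR$ when $\bR$ arises by gluing to $\bR'$ a datum on a $\mathbb P^1$-bundle over $\Z$. A clause called (P2) adds that, if this datum consists of two-pointed fibres, then it may not change the relative insertions. This clause cannot be kept.

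Let $\oS$ be a line in $\X=\mathbb P^3$ and let $\wa=(1,1)$. On $\Z$ we have $H^2=-2$ and $HF=1$, where $F$ is the fibre class. Consider lines through a point and with one relative marking of contact order $1$. Let $\bR$ be the datum whose label has $(d,\theta)=(0,1)$, and $\bR'$ the one whose label has $(d,\theta)=(1,[pt])$. Their relative insertions are $H+2F$ and $F$, and both invariants equal $1$. The clause (P2) makes $\bR$ and $\bR'$ incomparable. But \eqref{eq euler} and \eqref{eq H} give $L_{\bR,\bR'}=\int_\Z H^2=-2$. The resulting identity
\[
\langle[pt],\tau_1([\oS])\rangle^{\mathbb P^3}_{0,1}=\langle\bR\rangle-2\langle\bR'\rangle=-1
\]
agrees with the known value. In our order $\bR'\prec\bR$, and the height drops because $c(\bR')=0<1=c(\bR)$.
\end{remark}

\section{Application to symplectic uniruledness}\label{sec uni}

In this section all curve classes are taken modulo torsion, which does not affect the preceding proofs. The next lemma is the orbifold form of \cite[Theorem 4.10]{HLR}.

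\begin{lemma}\label{lem desc}
If $\X$ is not symplectically uniruled, then $\langle\tau_{c_1}[pt],\tau_{c_2}\alpha_2,\ldots,\tau_{c_k}\alpha_k\rangle^\X_{0,B}=0$ for all $B\neq0$.
\end{lemma}

\begin{proof}
We use induction on $\sum c_i$, the case $\sum c_i=0$ being the hypothesis. We may assume that $\omega(B)>0$. By (F3) and induction, adding the insertion $[\omega]$ multiplies the invariant by $\omega(B)$. So we may also assume that $k\geq3$.

The genus zero topological recursion relation (see \cite{Ts}) then writes the invariant as a sum of products
\[
\langle\tau_{c}[pt],\ldots,\phi\rangle_{0,B_1}\,\langle\check\phi,\ldots\rangle_{0,B_2},\qquad B_1+B_2=B,
\]
with one fewer $\psi$-class in total. Here $\phi$ and $\check\phi$ run over dual homogeneous bases of the sectors. If $B_1\neq0$, the first factor vanishes by induction. If $B_1=0$, the first factor involves only constant maps near a generic point of $\X$. It therefore vanishes unless $\phi$ has degree zero and lives on a top dimensional sector. But then $\check\phi$ is a multiple of a point class, and the second factor vanishes by induction.
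\end{proof}

\begin{proof}[Proof of Theorem \ref{thm uni}]
Call a connected datum \emph{pointed} if it has genus zero and non-zero class, and $I$ contains a point class $[pt]$. We first observe:

\smallskip\noindent
$(*)$ \emph{In every non-zero term of \eqref{eq deg} for a pointed absolute datum, $\bR^-$ has a pointed component.}
\smallskip

\noindent
Indeed $[pt]$ restricts to zero on $\I\oS$, so it lies on a component of $\bR^-$, necessarily of genus zero. Either this component is the whole curve, or it has a relative marking and then $\omega(B)>0$ by \eqref{eq class}.

We claim that $\X$ is uniruled if and only if some pointed datum in $\sR$ has non-zero invariant. One direction is $(*)$. For the other, choose $\bR$ minimal for $\preceq$ among the data which have a pointed component and a non-zero invariant. By $(*)$ and Theorem \ref{thm main},
\[
\langle\Psi(\bR)\rangle=L_{\bR,\bR}\langle\bR\rangle\neq0 .
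\]
Lemma \ref{lem desc}, applied to the pointed component of $\Psi(\bR)$, proves the claim.

The claim also applies to the pair $(\uX,\Z)$ with weight $(1)$, whose blowup is $\uX$ itself. The map $\I\kappa^*$ matches the point classes of the top dimensional sectors of $\X$ and $\uX$. So if $\X$ is uniruled, the two instances of the claim show that $\uX$ is uniruled.

Conversely, suppose that $\uX$ is uniruled. The map $\I\kappa$ is an isomorphism outside $\I\Z$. So for any $\alpha\in H^*_{CR}(\uX)$, the class $\alpha-\I\kappa^*\I\kappa_*\alpha$ vanishes outside $\I\Z$, and by the Thom isomorphism it is a sum of classes supported on sectors of $\Z$. By linearity, $\uX$ has a non-zero pointed invariant in which each insertion lies in $\K$ or is supported on $\Z$. Degenerate $\uX$ along $\Z$, sending the latter insertions to $\bR^+$. By $(*)$ we obtain a non-zero invariant of $(\uX|\Z)$ in genus zero and class $A\ne0$, with absolute insertions in $\K$, one of them a point class. By \eqref{eq class} we have $\kappa_*A\neq0$. So some pointed datum in $\sR$ has non-zero invariant, and $\X$ is uniruled by the claim.
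\end{proof}

\end{document}
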